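\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tnu}{\overline{\nu}}
\newcommand{\tF}{\overline{F}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Extremes of semi-exponential processes: a short proof]{A short proof of the extremal limit theorems for stationary semi-exponential processes with moderate long range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

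\subjclass[2020]{Primary 60G70, 60F17; Secondary 60G57.}

\keywords{Extreme value theory, long range dependence, random sup-measure, random closed set, renewal set, semi-exponential distributions.}

\begin{abstract}
Chen and Samorodnitsky proved that the extremes of certain long memory infinitely divisible processes with semi-exponential tails converge, as random sup-measures and in the $J_1$ topology, to a limit in which unequal extreme values are scattered over stable regenerative sets. We give a short proof. A first moment bound confines the extremes to finitely many renewal sets, and on these sets the problem reduces to a Poisson void probability. The argument yields convergence of the whole rescaled graph of the process, needs no local assumption on the return time distribution, and corrects a constant in the centering.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

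This paper concerns the large values of a stationary infinitely divisible sequence built from a null recurrent Markov chain. Each jump of a Poisson random measure is added to the sequence at all the times when its own copy of the chain is at the origin. The return time of the chain has a regularly varying tail of index $-\beta$, with $0<\beta<1/2$. The jump sizes are semi-exponential: the tail $\tnu(x)$ of their L\'evy measure is roughly $\exp\{-x^\alpha\}$, with $0<\alpha<1$.

In the stable case the model goes back to \cite{RS96}. Its memory is so long that one cluster of extremes stretches across a positive fraction of the observation period. After rescaling, a cluster is a stable regenerative set carrying a single value when the tails are power-like, by \cite{LS16} and \cite{SW19}, and also when they are lognormal-like, by \cite{CS22}. For semi-exponential tails \cite{CS24} discovered a different limit, in which each regenerative set carries a Poisson family of different values. The two extremal limit theorems of that paper, Theorems 3.2 and 3.3 there, are the results proved here. We call that paper [CS]; numbered references and comparisons are to its arXiv version.

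As [CS] shows, an extreme value among the first $n$ is made of two jumps, of sizes close to certain levels $u_n>v_n$. The proof given there ranks all the jumps and establishes a joint limit theorem for the ranks and locations of the successive intersections of their renewal sets. The jumps of high rank are then discarded, first in the role of the larger jump or of the smaller one over dyadic blocks of ranks, and then along recursively defined ranges of ranks, with the help of a double induction on truncated convolutions.

We use a single threshold instead. The expected number of exceedances of $u_n+v_n$ diverges, but only because of jumps so large that they are unlikely to be present. We show that this expectation becomes small once the jumps above a level slightly below $u_n$ are excluded. This is a statement about one random variable, and it replaces the whole analysis of ranks. The number of excluded jumps is tight, and we condition on them. On their renewal sets the rest of the process obeys the ordinary single large jump principle, so the probability of seeing no extreme value in a given region is asymptotically a Poisson void probability. Its exponent is a sum of capacities, which the ergodic theorem evaluates.

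The proof gives somewhat more than [CS]. The whole rescaled graph of the process converges as a random closed set, and both theorems follow by continuity. Also, the assumption $\sup_n n\PP_0\{\varphi=n\}/\PP_0\{\varphi>n\}<\infty$ on the return time $\varphi$, made in [CS] in order to apply the strong renewal theorem of \cite{Do97}, is not needed. One constant in our centering differs from the one printed in [CS]; see Remark \ref{rk:const}.

No result of [CS] is used, but several ideas come from it: the limit and the two-jump picture behind it, the role of capacity, the minimization of a concave function in the tail estimate, and the time change in the $J_1$ argument. The ergodic approach to the range of a random walk and to its capacity is classical; see \cite{Sp64} and \cite{JO68}. Square summability of the renewal sequence, and its proof by Fourier analysis, are in \cite{HS13}.

Section \ref{sec:pre} collects the background and constructs the limit. Section \ref{sec:main} defines the process, states the theorems and proves them from two propositions. The first, on renewal sets, is proved in Appendix \ref{sec:A}, and the second, on the marginal tail, in Appendix \ref{sec:B}.

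We stay in the moderate range $\beta<1/2$, where two independent renewal sets meet only finitely often. For longer memory see \cite{SW19}, which treats regularly varying tails, and \cite{Ch25}, which treats lognormal-like tails.

We write $\bbn=\{1,2,\ldots\}$ and $\bbn_0=\bbn\cup\{0\}$, and put $\sup\emptyset=-\infty$. The inverse of a nondecreasing function is $H^\leftarrow(x)=\inf\{s:H(s)\geqslant x\}$, and $\tnu(x)=\nu(x,\infty)$. For positive $c_n,d_n$ and random $W_n$,
\begin{enumerate}[label=(\alph*)]
\item $c_n\sim d_n$ means $c_n/d_n\to1$, and $c_n\asymp d_n$ means that $c_n/d_n$ stays away from $0$ and $\infty$;
\item $W_n=O_P(c_n)$ means that $W_n/c_n$ is tight, and $W_n=o_P(c_n)$ means that it tends to $0$ in probability.
\end{enumerate}
For the standard theorems on regular variation we refer to \cite{BGT87}.

\section{Preliminaries}\label{sec:pre}

\subsection{Random Closed Sets}\label{sec:rcs}

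Let $\bbs=[0,\infty)\times(-\infty,\infty]$. We call the two coordinates of a point its time and its height. The closed subsets of $\bbs$ form a compact metrizable space $\mathcal F$ under the Fell topology. Here $\xi_n\to\xi$ means that every open set meeting $\xi$ eventually meets $\xi_n$, and every compact set missing $\xi$ eventually misses $\xi_n$.

A class $\mathcal A$ of relatively compact Borel sets is separating if, for every compact $W$ and open $U\supset W$, some $A\in\mathcal A$ satisfies $W\subset A\subset U$. By a theorem of \cite{No84}, see also Theorem 16.28 in \cite{Ka02}, random closed sets satisfy $\Xi_n\Rightarrow\Xi$ as soon as
\begin{equation}\label{eq:void}
\PP\{\Xi_n\cap A=\emptyset\}\to\PP\{\Xi\cap A=\emptyset\}
\end{equation}
for all $A$ in a separating class. We use the sets
\begin{equation}\label{eq:A}
A=\bigcup_{i=1}^m B_i\times D_i,\qquad B_1=[0,t_1],\quad B_i=(t_{i-1},t_i]\ \text{ for } i\geqslant2,
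\end{equation}
where $0<t_1<\cdots<t_m=T\in\bbn$ and each $D_i$ is a finite, possibly empty, union of intervals $(x,x']$ with $-\infty<x<x'\leqslant\infty$. Covering a compact set by cells of a fine grid shows that this class is separating.

Let $Z$ be the $\beta$-stable subordinator with $\EE e^{-sZ(r)}=e^{-rs^\beta}$. For $y\geqslant0$, the closed range of $y+Z$ is a shifted stable regenerative set. Its local time is the measure $\ell_{y,Z}$ given by
\[
\ell_{y,Z}([0,t])=Z^\leftarrow\big((t-y)_+\big),\quad t\geqslant0.
\]
The process $Z^\leftarrow$ is continuous, is positive at positive times, and has finite mean.

\subsection{Zero Sets of Null Recurrent Markov Chains}\label{sec:mc}

Consider an irreducible, aperiodic, null recurrent Markov chain on $\bbz$, with invariant measure $(\pi_i)$ normalized by $\pi_0=1$. Let $\PP_i$ be its law on $E=\bbz^\bbz$ given that it is in state $i$ at time $0$. The measure $\mu=\sum_i\pi_i\PP_i$ is shift invariant. For $\omega\in E$ let $\varphi(\omega)=\inf\{t\geqslant1:\omega_t=0\}$, and let $F$ be the law of $\varphi$ under $\PP_0$.

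\begin{assumption}\label{ass:mc}
$\tF(n)=n^{-\beta}L(n)$, where $0<\beta<1/2$ and $L$ is slowly varying.
\end{assumption}

A path matters to us only through its zero set $I=\{t\in\bbn_0:\omega_t=0\}$, and we also write $\mu$ for the induced measure on such sets. Let $\tau$ have the law of $I$ under $\PP_0$, so that $\tau$ is the range of a random walk started at $0$ with step law $F$. Put $g_d=\PP\{d\in\tau\}$. By shift invariance and the Markov property,
\begin{equation}\label{eq:two}
\mu\{s\in I\}=1,\qquad \mu\{s,t\in I\}=g_{|t-s|},\qquad s,t\in\bbn_0 .
\end{equation}
Hence, for $A,A'\subset\bbn_0$,
\begin{equation}\label{eq:G}
\mu\{I\text{ meets both }A\text{ and }A'\}\leqslant G(A,A'):=\sum_{s\in A}\sum_{t\in A'}g_{|t-s|}.
\end{equation}
The capacity of a finite set $A\subset\bbn_0$ is
\begin{equation}\label{eq:cap}
\capa(A):=\mu\{I\cap A\neq\emptyset\}=\sum_{s\in A}\PP\big\{(s+\tau)\cap A=\{s\}\big\},
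\end{equation}
where the equality comes from splitting according to the last point of $I\cap A$. We need the two sequences
\begin{equation}\label{eq:w}
w_n=\capa\{0,\ldots,n\}=\sum_{s=0}^n\tF(s)\sim\frac{n\tF(n)}{1-\beta},
\qquad
\vartheta_n=\frac1{\Gamma(1-\beta)\tF(n)} .
\end{equation}
They vary regularly with indices $1-\beta$ and $\beta$, and
\begin{equation}\label{eq:orders}
w_n\vartheta_n\asymp n,\qquad \vartheta_n=o(\sqrt n),\qquad \sqrt n=o(w_n).
\end{equation}
Let $\mu_n=\mu(\,\cdot\cap\{\min I\leqslant n\})/w_n$, a probability measure. Finally, with $\tau'$ an independent copy of $\tau$, let
\[
c_\infty=\PP\big\{\tau\cap\tau'=\{0\}\big\}.
\]
The next proposition, proved in Appendix \ref{sec:A}, contains all that we need about the chain.

\begin{proposition}\label{prop:cap}
Under Assumption \ref{ass:mc} we have $c_\infty>0$. Let $T$ and $B_1,\ldots,B_m$ be as in \eqref{eq:A}, let $N=nT$, and let $I,I'$ be independent with law $\mu_N$. Then, as $n\to\infty$:
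\begin{enumerate}[label=(\roman*)]
\item $\#(I\cap[0,N])=O_P(\vartheta_n)$;
\item $G(I\cap nB_i,\,I\setminus nB_i)$ and $G(I\cap[0,N],\,I'\cap[0,N])$ are $o_P(\vartheta_n)$;
\item if $Y$ is independent of $Z$ and $\PP\{Y\leqslant y\}=(y/T)^{1-\beta}$ for $0\leqslant y\leqslant T$, then
\[
\left(\frac{\capa(I\cap nB_i)}{c_\infty\vartheta_n}\right)_{i\leqslant m}\Rightarrow\big(\ell_{Y,Z}(B_i)\big)_{i\leqslant m}.
\]
\end{enumerate}
\end{proposition}

\subsection{Semi-Exponential Distributions}\label{sec:semi}

We consider L\'evy measures $\nu$ of the following kind.

\begin{assumption}\label{ass:nu}
For some $0<\alpha<1$ and $\gamma>0$,
\[
\tnu(x)\sim\gamma\exp\left\{-\int_1^x\frac{ds}{h(s)}\right\}\quad\text{as }x\to\infty,\qquad h(x)=x^{1-\alpha}L_\alpha(x),
\]
where $L_\alpha$ is slowly varying and differentiable, with $L_\alpha'(x)=o(L_\alpha(x)/x)$.
\end{assumption}

Since $xh'(x)/h(x)\to1-\alpha$, the function $h$ increases on some half-line $[x_0,\infty)$. Thus
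\[
q(x)=\int_0^x\frac{ds}{h(s\vee x_0)},\quad x\geqslant0,
\]
is increasing and concave, with $q(0)=0$ and $q'(x)\downarrow0$. By Karamata's theorem $xq'(x)/q(x)\to\alpha$, and $q$ varies regularly with index $\alpha$. For some $\gamma'>0$,
\begin{equation}\label{eq:q}
\tnu(x)\sim\gamma'e^{-q(x)},\qquad\text{and hence}\qquad \tnu(x+r)\sim\tnu(x)\ \text{ for each fixed }r.
\end{equation}

By Theorem 2 of \cite{Pi80}, a tail $e^{-q}$ with $q'\downarrow0$ is subexponential if $\int_0^\infty e^{xq'(x)-q(x)}q'(x)\,dx<\infty$. This holds here because $\alpha<1$. An infinitely divisible law whose L\'evy measure has a subexponential right tail is tail equivalent to that measure; see \cite{EGV79}, and \cite{Pa04} for laws on the whole line. So any infinitely divisible $X$ with L\'evy measure $\nu$ satisfies
\begin{equation}\label{eq:EGV}
\PP\{X>x\}\sim\tnu(x),\quad x\to\infty .
\end{equation}

\subsection{Random Sup-Measures}\label{sec:rsm}

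A sup-measure on $[0,\infty)$ is a set function $m(B)=\sup_{t\in B}f(t)$, where $f$ is upper semicontinuous with values in $[-\infty,\infty]$. In the space $\mathrm{SM}$ of sup-measures, $m_n\to m$ means that $\limsup m_n(B)\leqslant m(B)$ for compact $B$ and $\liminf m_n(B)\geqslant m(B)$ for open $B$; see \cite{OTV90}. Each $\xi\in\mathcal F$ defines a sup-measure
\[
m_\xi(B)=\sup\{x:(t,x)\in\xi,\ t\in B\}.
\]

To construct the limit, put
\[
C=\left(\frac{1-\beta}{\beta}\right)^{1/\alpha-1}>1,\qquad \lambda(dx)=Ce^{-Cx}\,dx .
\]
Let $(\zeta_k,Y_k,Z_k)$, $k\in\bbn$, be the points of a Poisson process with mean measure
\[
e^{-x}dx\times(1-\beta)y^{-\beta}dy\times\PP\{Z\in\cdot\},\qquad x\in\bbr,\ y>0,
\]
and set
\[
\ell_k=\ell_{Y_k,Z_k},\qquad \eta=\sum_k e^{C\zeta_k}\ell_k .
\]
Given these points, let $\Xi\subset\bbs$ be the set of points of a Poisson process with mean measure $\eta\times\lambda$. Define
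\[
\mathcal M=m_\Xi,\qquad \mathbb M(t)=\mathcal M([0,t]),\quad t>0 .
\]
These are the limits of [CS]. There $\Xi$ is written as a superposition of conditionally independent Poisson processes with mean measures $\ell_k(dt)\,Ce^{-C(x-\zeta_k)}dx$, and $\ell_k$ is described as a normalized Hausdorff measure, which is the same measure by \cite{TW66}.

\begin{lemma}\label{lem:reg}
Almost surely, $\Xi$ has finitely many points in each compact subset of $\bbs$. Its points have finite heights and distinct positive times, and these times accumulate at $0$.
\end{lemma}

\begin{proof}
Only the points with $Y_k\leqslant T$ contribute to $\eta([0,T])$. Finitely many of them have $\zeta_k>0$. The contribution of the others has mean at most
\[
T^{1-\beta}\,\EE Z^\leftarrow(T)\int_{-\infty}^0e^{(C-1)x}dx<\infty .
\]
So $\eta$ is locally finite. It is atomless, and it charges every $[0,\epsilon]$ because some $Y_k$ is smaller than $\epsilon$. As $\lambda$ is infinite but finite on each $[x,\infty]$, the claims follow.
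\end{proof}

\section{Extremal Limit Theorems}\label{sec:main}

Let $M$ be an infinitely divisible random measure on $E$ with control measure $\mu$ and constant local characteristic triple $(\sigma^2,\nu,b)$, as in \cite{Sa16}. The process under study is
\[
X_t=M\big(\{\omega\in E:\omega_t=0\}\big),\quad t\in\bbz .
\]
Its maxima are
\[
\mathcal M_n(B)=\sup_{t\in nB\cap\bbn_0}X_t,\qquad \mathbb M_n(t)=\mathcal M_n([0,t]).
\]
With $V=(1/\tnu)^\leftarrow$, the normalizing constants are
\begin{equation}\label{eq:norm}
u_n=V(w_n),\qquad v_n=V(c_\infty\vartheta_n),\qquad b_n=u_n+v_n,\qquad a_n=h(u_n).
\end{equation}

\begin{theorem}\label{thm:sm}
Under Assumptions \ref{ass:mc} and \ref{ass:nu},
\[
\frac{\mathcal M_n(\cdot)-b_n}{a_n}\Rightarrow\mathcal M(\cdot)\quad\text{in }\mathrm{SM}.
\]
\end{theorem}

\begin{theorem}\label{thm:J1}
Under the same assumptions,
\[
\left\{\frac{\mathbb M_n(t)-b_n}{a_n}\right\}_{t>0}\Rightarrow\{\mathbb M(t)\}_{t>0}\quad\text{in }\big(D(0,\infty),J_1\big).
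\]
\end{theorem}

Both assumptions are in force from now on. We first record the behaviour of the constants \eqref{eq:norm}. Since $\tnu(V(s)+1)\leqslant1/s\leqslant\tnu(V(s)-1)$ for large $s$, \eqref{eq:q} gives $\tnu(V(s))\sim1/s$. Therefore $q(u_n)\sim(1-\beta)\log n$ and $q(v_n)\sim\beta\log n$. By regular variation of $q$ and $h$,
\begin{equation}\label{eq:rho}
\frac{v_n}{u_n}\to\rho:=\left(\frac{\beta}{1-\beta}\right)^{1/\alpha}<1,\qquad
a_n+\log n=o(u_n),\qquad
a_nq'(ru_n)\to r^{\alpha-1},
\end{equation}
the last locally uniformly in $r>0$. Note that $\rho^{\alpha-1}=C$. The mean value theorem now gives, locally uniformly in $x\in\bbr$,
\begin{equation}\label{eq:levels}
w_n\tnu(u_n+a_nx)\to e^{-x},\qquad c_\infty\vartheta_n\tnu(v_n+a_nx)\to e^{-Cx}.
\end{equation}

\begin{remark}\label{rk:const}
In [CS] the sequence $\vartheta_n$ is printed as $(2-\beta)n^\beta/(\beta L(n))$, which is $c=(2-\beta)\Gamma(1-\beta)/\beta$ times ours. Its purpose there is to make the renewal counting function converge to $Z^\leftarrow$, and the sequence that does this is the one in \eqref{eq:w}; see Appendix \ref{sec:A}, or the proof of Proposition A.2(iv) in [CS]. By \eqref{eq:levels},
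\[
V(c\,c_\infty\vartheta_n)=v_n+a_n\big(C^{-1}\log c+o(1)\big).
\]
Thus, with the printed constant, the two theorems hold with $C^{-1}\log c$ subtracted from the limits.
\end{remark}

We will deduce both theorems from the convergence of the rescaled graph
\[
\Xi_n=\left\{\left(\frac tn,\frac{X_t-b_n}{a_n}\right):t\in\bbn_0\right\}.
\]

\begin{proposition}\label{prop:graph}
$\Xi_n\Rightarrow\Xi$ in $\mathcal F$.
\end{proposition}

Separating the jumps of $M$ that exceed $1$ from the rest of $M$, we may assume that
\begin{equation}\label{eq:dec}
X_t=R_t+\sum_{(x,I)\in\Pi}x\,1_{\{t\in I\}},\quad t\in\bbn_0 .
\end{equation}
Here $\Pi$ is a Poisson process with mean measure $\nu|_{(1,\infty)}\times\mu$, and $R$ is a stationary infinitely divisible process independent of $\Pi$. The L\'evy measure of $R_0$ is carried by $(-\infty,1]$, so $\EE e^{R_0}<\infty$ by Theorem 25.17 in \cite{Sato13}.

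If $(x,I)\in\Pi$ and $t\in I$, we call $x$ a jump at $t$. By \eqref{eq:two}, the jumps at any fixed time form a Poisson process with the finite mean measure $\nu|_{(1,\infty)}$. Let $J_1\geqslant J_2\geqslant\cdots$ be the jumps at $0$, followed by zeros, so that $X_0=R_0+\sum_jJ_j$. The following estimates for this one random variable are proved in Appendix \ref{sec:B}. The first is the single large jump principle, and the second is the first moment bound described in the introduction.

\begin{proposition}\label{prop:tail}
\begin{enumerate}[label=(\roman*)]
\item Fix $d\in\bbn$. As $y\to\infty$,
\[
\PP\big(\{X_0\in D\}\,\triangle\,\{J_j\in D\text{ for some }j\}\big)=o(\tnu(y)),
\]
uniformly over the sets $D\subset(y,\infty]$ that are unions of at most $d$ intervals $(x,x']$.
\item For each $x\in\bbr$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ n\,\PP\{X_0>b_n+a_nx,\ J_1\leqslant u_n-Ka_n\}=0 .
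\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
We verify \eqref{eq:void} for a set $A$ of the form \eqref{eq:A}. Put $N=nT$, choose $x_*\in\bbr$ with $D_i\subset(x_*,\infty]$ for all $i$, and fix $K\in\bbn$.

Call a point $(x,I)\in\Pi$ large if $x>u_n-Ka_n$ and $\min I\leqslant N$. List the large points in random order as
\[
(u_n+a_nz_k,\ I_k),\quad 1\leqslant k\leqslant\kappa,
\]
suppressing their dependence on $n$. By \eqref{eq:levels}, $\kappa$ is Poisson with mean $w_N\tnu(u_n-Ka_n)\to T^{1-\beta}e^K$. Given $\kappa$, all the $z_k$ and $I_k$ are independent, each $I_k$ has law $\mu_N$, and the law of $z_k+K$ converges to the standard exponential law.

Let $\nu'$ be the restriction of $\nu$ to $(1,u_n-Ka_n]$, let $\Pi'$ be the corresponding part of $\Pi$, and define $X'_t$ by \eqref{eq:dec} with $\Pi'$ in place of $\Pi$. The pair $(R,\Pi')$ is independent of the large points, and
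\[
X_t=X'_t+\sum_{k\leqslant\kappa}(u_n+a_nz_k)1_{\{t\in I_k\}},\quad 0\leqslant t\leqslant N .
\]

\smallskip
\emph{Step 1: each extreme value contains exactly one large point.}
By a union bound, the probability that $X_t>b_n+a_nx_*$ for some $t\leqslant N$ outside $\bigcup_kI_k$ is at most
\[
\epsilon_{n,K}:=(N+1)\,\PP\{X_0>b_n+a_nx_*,\ J_1\leqslant u_n-Ka_n\}.
\]
The probability that some $t\leqslant N$ belongs to two of the $I_k$ is at most
\[
(N+1)\,\tnu(u_n-Ka_n)^2=O(n/w_n^2)\to0 .
\]
Put
\[
I_{k,i}=I_k\cap nB_i,\qquad D_{k,i}=v_n+a_n(D_i-z_k).
\]
Outside the two exceptional events, $\Xi_n\cap A=\emptyset$ holds if and only if
\begin{equation}\label{eq:event1}
X'_t\notin D_{k,i}\quad\text{for all }k,\ i\text{ and }t\in I_{k,i}.
\end{equation}

\smallskip
\emph{Step 2: the remainder is a single jump.}
Every $D_{k,i}$ lies in $(y_n,\infty]$, where
\[
y_n=v_n+a_n\big(x_*-\max(0,z_1,\ldots,z_\kappa)\big).
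\]
The maximum here is tight. So $y_n\to\infty$ in probability, and $\tnu(y_n)=O_P(1/\vartheta_n)$ by \eqref{eq:levels}. We compare \eqref{eq:event1} with the event that
\begin{equation}\label{eq:event2}
\text{no jump of $\Pi'$ at $t$ lies in $D_{k,i}$,}\quad\text{for all }k,\ i\text{ and }t\in I_{k,i}.
\end{equation}
For fixed $t$, the variable $X'_t$ and the jumps of $\Pi'$ at $t$ have the joint law of $X_0$ and $(J_j)$ conditioned on $\{J_1\leqslant u_n-Ka_n\}$. The probability of this event tends to $1$, so Proposition \ref{prop:tail}(i) applies to them as well, uniformly in $t$ and in large $n$. Given the large points, the probability that exactly one of \eqref{eq:event1} and \eqref{eq:event2} occurs is therefore at most
\[
o_P\big(\tnu(y_n)\big)\sum_{k\leqslant\kappa}\#(I_k\cap[0,N]).
\]
This is $o_P(1)$ by Proposition \ref{prop:cap}(i), so the unconditional probability tends to $0$.

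The event \eqref{eq:event2} says that $\Pi'$ has no point in any of the sets
\[
Q_{k,i}=D_{k,i}\times\{I:I\cap I_{k,i}\neq\emptyset\}.
\]
Its conditional probability is $e^{-\Lambda_n}$, where $\Lambda_n=(\nu'\times\mu)\big(\bigcup_{k,i}Q_{k,i}\big)$. We have shown that
\begin{equation}\label{eq:red}
\big|\PP\{\Xi_n\cap A=\emptyset\}-\EE e^{-\Lambda_n}\big|\leqslant\epsilon_{n,K}+o(1).
\end{equation}

\smallskip
\emph{Step 3: the limit of the exponent.}
For $(k,i)\neq(k',i')$, \eqref{eq:G} and Proposition \ref{prop:cap}(ii) give
\[
(\nu'\times\mu)(Q_{k,i}\cap Q_{k',i'})\leqslant\tnu(y_n)\,G(I_{k,i},I_{k',i'})=o_P(1).
\]
By \eqref{eq:levels}, and because $\vartheta_n\tnu(u_n-Ka_n)=O(\vartheta_n/w_n)\to0$,
\[
c_\infty\vartheta_n\,\nu'(D_{k,i})=\lambda(D_i-z_k)+o_P(1)=e^{Cz_k}\lambda(D_i)+o_P(1).
\]
Since $\kappa$ is tight, the Bonferroni inequalities and Proposition \ref{prop:cap}(iii) yield
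\begin{align*}
\Lambda_n&=\sum_{k\leqslant\kappa}\sum_{i\leqslant m}\nu'(D_{k,i})\capa(I_{k,i})+o_P(1)\\
&\Rightarrow\Lambda^{(K)}:=\sum_{k:\,\zeta_k>-K,\ Y_k\leqslant T}\ \sum_{i\leqslant m}e^{C\zeta_k}\lambda(D_i)\,\ell_k(B_i).
\end{align*}
Indeed, the number of indices $k$ in the last sum is Poisson with mean $T^{1-\beta}e^K$. Given this number, the corresponding $\zeta_k+K$ and $\ell_k$ are independent, the former standard exponential and the latter distributed as $\ell_{Y,Z}$.

Thus $\EE e^{-\Lambda_n}\to\EE e^{-\Lambda^{(K)}}$. As $K\to\infty$ we have $\Lambda^{(K)}\uparrow(\eta\times\lambda)(A)$, so that
\[
\EE e^{-\Lambda^{(K)}}\to\EE e^{-(\eta\times\lambda)(A)}=\PP\{\Xi\cap A=\emptyset\}.
\]
At the same time $\limsup_n\epsilon_{n,K}\to0$ by Proposition \ref{prop:tail}(ii). Now \eqref{eq:void} follows from \eqref{eq:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sm}]
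Since $(\mathcal M_n-b_n)/a_n=m_{\Xi_n}$, it is enough to check that $\xi\mapsto m_\xi$ is continuous. Let $\xi_n\to\xi$ and $x\in\bbr$. If $B$ is compact and $m_\xi(B)<x$, then the compact set $B\times[x,\infty]$ misses $\xi$, so eventually $m_{\xi_n}(B)\leqslant x$. If $B$ is open and $m_\xi(B)>x$, then the open set $B\times(x,\infty]$ meets $\xi$, so eventually $m_{\xi_n}(B)>x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J1}]
By the Skorokhod representation theorem we may assume that $\Xi_n\to\Xi$ almost surely. Fix an outcome for which this convergence and Lemma \ref{lem:reg} hold. It suffices to prove $J_1$ convergence on each interval $[T_1,T_2]\subset(0,\infty)$ whose endpoints are not times of points of $\Xi$.

Choose $x<\mathbb M(T_1)$ that is not the height of a point of $\Xi$. Let $(s_j,x_j)$ be the finitely many points of $\Xi$ in $W=[0,T_2]\times[x,\infty]$; at least one has $s_j<T_1$. Let $U_j$ be the open square of side $2\delta$ centered at $(s_j,x_j)$. Take $\delta$ so small that these squares lie in $W$ and their time projections are disjoint and avoid $T_1,T_2$.

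For large $n$, the set $\Xi_n$ meets every $U_j$ and misses the compact set $W\setminus\bigcup_jU_j$. Let $s_{j,n}$ be the earliest time of a point of $\Xi_n\cap U_j$. Let $\psi_n$ be the increasing bijection of $[T_1,T_2]$ that sends each $s_j>T_1$ to $s_{j,n}$ and is linear in between. For $t\in[T_1,T_2]$ and every $j$, we have $s_{j,n}\leqslant\psi_n(t)$ if and only if $s_j\leqslant t$. Hence
\[
|\psi_n(t)-t|\leqslant\delta,\qquad \big|m_{\Xi_n}([0,\psi_n(t)])-\mathbb M(t)\big|\leqslant\delta,\qquad t\in[T_1,T_2].
\]
As $\delta$ can be arbitrarily small, the proof is complete.
\end{proof}

\appendix

\section{Capacities and Local Times}\label{sec:A}

The following lemma takes the place of the strong renewal theorem. It is part of Lemma 2.2 in \cite{HS13}; we include a proof.

\begin{lemma}\label{lem:l2}
Under Assumption \ref{ass:mc}, $\sum_{d\geqslant0}g_d^2<\infty$.
\end{lemma}

\begin{proof}
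Let $\varphi$ have law $F$. For $z=re^{i\theta}$ with $0<r<1$ we have $\sum_dg_dz^d=(1-\EE z^\varphi)^{-1}$ and
\[
|1-\EE z^\varphi|\geqslant\EE\big[1-r^\varphi\cos(\theta\varphi)\big]\geqslant f(\theta):=\EE\big[1-(\cos(\theta\varphi))_+\big].
\]
The function $f$ is continuous, and by aperiodicity it is positive for $0<|\theta|\leqslant\pi$. The cosine is negative on $[2,4]$, so as $\theta\to0$,
\[
f(\theta)\geqslant\PP\{2<|\theta|\varphi\leqslant4\}\sim(2^{-\beta}-4^{-\beta})\,\tF(1/|\theta|).
\]
Since $2\beta<1$, the function $f^{-2}$ is integrable on $[-\pi,\pi]$. Parseval's identity gives $\sum_dg_d^2r^{2d}\leqslant(2\pi)^{-1}\int_{-\pi}^\pi f(\theta)^{-2}d\theta$, and we let $r\uparrow1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
The set $\tau\cap\tau'$ is a renewal set of expected cardinality $\sum_dg_d^2<\infty$. It therefore terminates, which means that $c_\infty>0$.

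By \eqref{eq:two}, for $0\leqslant s\leqslant N$ and $t\in\bbn_0$,
\[
\PP\{s\in I\}=1/w_N,\qquad \PP\{s,t\in I\}=g_{|t-s|}/w_N .
\]

(i): The expected cardinality is $(N+1)/w_N=O(\vartheta_n)$, by \eqref{eq:orders}.

(ii): At most $2\min(d,N+1)$ pairs of integers $s\in nB_i$, $t\notin nB_i$ have $|t-s|=d$. By Lemma \ref{lem:l2} and dominated convergence,
\[
\EE\,G(I\cap nB_i,\,I\setminus nB_i)\leqslant\frac{2(N+1)}{w_N}\sum_{d\geqslant1}\min\Big(\frac d{N+1},1\Big)g_d^2=o(\vartheta_n).
\]
By the Cauchy--Schwarz inequality $\sum_{d\leqslant N}g_d=O(\sqrt n)=o(w_N)$, and so
\[
\EE\,G(I\cap[0,N],\,I'\cap[0,N])\leqslant\frac{2(N+1)}{w_N^2}\sum_{d=0}^Ng_d=o(\vartheta_n).
\]

(iii): Write $I=\{S_0<S_1<\cdots\}$. By the Markov property, $(S_j)$ is a random walk with step law $F$, and its steps are independent of $S_0$. Moreover $\PP\{S_0\leqslant t\}=w_t/w_N$ for $t=0,\ldots,N$. With $\tau$ independent of $I$, put
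\[
e_j=\PP\big\{(S_j+\tau)\cap I=\{S_j\}\,\big|\,I\big\}.
\]
If $S_j+\tau$ meets $I$ again after $S_j$ but does not meet $I\cap nB_i$ again, then it meets $I\setminus nB_i$. So \eqref{eq:cap} and part (ii) give
\[
0\leqslant\capa(I\cap nB_i)-\sum_{j:\,S_j\in nB_i}e_j\leqslant G(I\cap nB_i,\,I\setminus nB_i)=o_P(\vartheta_n).
\]
Each $e_j$ is the same function of the steps that follow $S_j$. Thus $(e_j)$ is stationary and ergodic with mean $c_\infty$, and its law does not depend on $n$. By Birkhoff's theorem, for each fixed $r>0$,
\[
\max_{k\leqslant r\vartheta_n}\Big|\sum_{j<k}(e_j-c_\infty)\Big|=o_P(\vartheta_n).
\]
Together with part (i), this shows that
\begin{equation}\label{eq:capcount}
\capa(I\cap nB_i)=c_\infty\,\#(I\cap nB_i)+o_P(\vartheta_n).
\end{equation}

It remains to count the points. By regular variation of $(w_n)$ we have $S_0/n\Rightarrow Y$. By Karamata's Tauberian theorem (Corollary 8.1.7 in \cite{BGT87}), for $s>0$,
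\[
1-\EE e^{-s(S_1-S_0)/n}\sim\Gamma(1-\beta)\tF(n/s)\sim s^\beta/\vartheta_n .
\]
Hence $S_{\lfloor r\vartheta_n\rfloor}/n$, $r\geqslant0$, converges to $Y+Z(r)$, $r\geqslant0$, in finite-dimensional distributions. Now
\[
\big\{\#(I\cap[0,nt])>r\vartheta_n\big\}=\{S_{\lfloor r\vartheta_n\rfloor}\leqslant nt\},\qquad
\big\{\ell_{Y,Z}([0,t])>r\big\}=\{Y+Z(r)<t\},
\]
and the law of $Y+Z(r)$ has no atoms. It follows that $\#(I\cap[0,nt])/\vartheta_n$ converges to $\ell_{Y,Z}([0,t])$ in finite-dimensional distributions. Taking increments and using \eqref{eq:capcount} proves (iii).
\end{proof}

\section{Marginal Tail Estimates}\label{sec:B}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
(i): Both $\PP\{X_0>y\}$ and $\PP\{J_1>y\}=1-e^{-\tnu(y)}$ are asymptotic to $\tnu(y)$, the former by \eqref{eq:EGV}. Since $X_0\geqslant R_0+J_1$, \eqref{eq:q} gives for each $r>0$
\[
\PP\{X_0>y,\ J_1>y\}\geqslant\PP\{R_0>-r\}\,\PP\{J_1>y+r\}\sim\PP\{R_0>-r\}\,\tnu(y).
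\]
Letting $r\to\infty$, we see that $\{X_0>y\}\triangle\{J_1>y\}$ has probability $o(\tnu(y))$. Apply this at the finite endpoints of $D$, which number at most $2d$ and are all at least $y$. It follows that $\{X_0\in D\}\triangle\{J_1\in D\}$ has probability $o(\tnu(y))$, uniformly in $D$. The other jumps are negligible, since $\PP\{J_2>y\}\leqslant\tnu(y)^2$.

\smallskip
(ii): Fix $\delta>0$ with $\rho+\delta<1-\delta$, and let $r_n=(1-\delta)u_n$. We split the event according to whether $J_1\leqslant r_n$.

\emph{The case $J_1\leqslant r_n$.} By Markov's inequality $\PP\{R_0>2\log n\}=O(n^{-2})$. Outside this event, $X_0>b_n+a_nx$ implies $\sum_jJ_j\geqslant r_n+s_n$, where, by \eqref{eq:rho},
\[
s_n:=b_n+a_nx-2\log n-r_n\sim(\rho+\delta)u_n .
\]
In particular $0<s_n<r_n$ for large $n$. We claim that then
\begin{equation}\label{eq:conc}
\sum_jq(J_j)\geqslant q(r_n)+q(s_n).
\end{equation}
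Indeed, since $q$ increases, we may reduce the jumps until their sum equals $r_n+s_n$. On the polytope $\{0\leqslant x_j\leqslant r_n,\ \sum_jx_j=r_n+s_n\}$, the concave function $\sum_jq(x_j)$ is smallest at a vertex, and the vertices are the permutations of $(r_n,s_n,0,\ldots,0)$.

The right side of \eqref{eq:conc} is asymptotic to $p\log n$, where, by strict concavity of the power $\alpha$,
\[
p=(1-\beta)\big[(1-\delta)^\alpha+(\rho+\delta)^\alpha\big]>(1-\beta)(1+\rho^\alpha)=1 .
\]
Choose $\theta\in(1/p,1)$. By \eqref{eq:q},
\[
\EE\exp\Big\{\theta\sum_jq(J_j)\Big\}=\exp\Big\{\int_{(1,\infty)}\big(e^{\theta q}-1\big)\,d\nu\Big\}<\infty .
\]
So \eqref{eq:conc} has probability at most $n^{-\theta p+o(1)}$, and this case contributes $o(1/n)$.

\emph{The case $r_n<J_1\leqslant u_n-Ka_n$.} We may take $K\geqslant|x|$ to be an integer. For some integer $k$ with $K\leqslant k\leqslant\delta u_n/a_n$ we have
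\[
u_n-(k+1)a_n<J_1\leqslant u_n-ka_n,\qquad\text{and then}\qquad X_0-J_1>v_n+(k+x)a_n .
\]
The Mecke formula (Theorem 4.1 in \cite{LP17}) gives
\[
\EE\,\#\{j:J_j\in D,\ X_0-J_j>y\}=\nu(D)\,\PP\{X_0>y\},\qquad D\subset(1,\infty).
\]
So this case contributes at most
\begin{equation}\label{eq:sum}
\sum_{K\leqslant k\leqslant\delta u_n/a_n}\tnu\big(u_n-(k+1)a_n\big)\,\PP\{X_0>v_n+(k+x)a_n\}.
\end{equation}
Choose $c_1,c_2$ with
\[
(1-\delta)^{\alpha-1}<c_1<c_2<(\rho+\delta)^{\alpha-1}.
\]
By \eqref{eq:rho}, for large $n$ we have $a_nq'\leqslant c_1$ on $[r_n-a_n,u_n]$ and $a_nq'\geqslant c_2$ on $[v_n,v_n+\delta u_n+|x|a_n]$. By \eqref{eq:q} and \eqref{eq:EGV}, the sum \eqref{eq:sum} is therefore eventually at most
\[
2\,\tnu(u_n)\,\tnu(v_n)\sum_{k\geqslant K}e^{c_1(k+1)-c_2(k+x)} .
\]
Here $\tnu(u_n)\tnu(v_n)\sim1/(c_\infty w_n\vartheta_n)=O(1/n)$. Since $c_1<c_2$, the series tends to $0$ as $K\to\infty$.
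\end{proof}

\end{document}
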